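\documentclass[a4paper,USenglish,numberwithinsect]{lipics-v2016}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{microtype}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Non-Expansive Hashing in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\authorrunning{}
\Copyright{}

\begin{document}
\maketitle

\begin{abstract}
The non-expansive hashing scheme of Linial and Sasson (STOC 1996) stores nearby keys at nearby addresses, but uses $n^{1+\epsilon}$ memory to retrieve each of $n$ keys with a constant number of probes. We show that linear memory is enough. For keys in a grid of any fixed dimension, two random non-expansive functions and a constant block size let a cuckoo hash table reach any fixed load factor below one, with constant-time lookups and constant expected amortized update time. The failure probability is exponentially small in the block size, which is best possible for non-expansive functions.
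\end{abstract}

\section{Introduction}

Hash tables can store $n$ keys in $O(n)$ space and find any one of them in constant worst-case time~\cite{FKS}. They usually do so by scattering the keys, so that the address of one key says nothing about the addresses of its neighbors. In 1996, Linial and Sasson~\cite{LS} showed that hashing need not destroy this information. They constructed hash functions on the integers that are \emph{non-expansive}: the distance between the addresses of two keys never exceeds the distance between the keys. With such functions, a key that is known only approximately can be found by scanning a few short intervals of memory, and a slowly changing sequence of queries touches a slowly changing set of pages. These guarantees are deterministic, and they hold at all distances at once. Indyk, Motwani, Raghavan, and Vempala~\cite{IMRV} carried the idea over to multidimensional keys.

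The price of this locality has been space. One function from the family of Linial and Sasson stores $n$ keys without collisions in memory of size $O(n^2)$. Their full scheme reduces the memory to $O(n^{1+\epsilon})$, for any fixed $\epsilon>0$, while keeping the cost of retrieval constant. One can reach linear space by passing the colliding keys through a cascade of tables, as in multilevel hashing~\cite{BK90}, but the number of tables then grows like $\log\log n$. This leaves the question of whether non-expansive hashing can match ordinary hashing, with linear space and a constant number of probes simultaneously. To our knowledge it has remained open even in one dimension. (Static one-dimensional range queries can be answered in linear space and optimal time by other means~\cite{ABR}, but these do not provide a non-expansive addressing scheme.)

The natural candidate is cuckoo hashing~\cite{PR}, which gives each key a choice between two addresses. However, its analysis relies on the near-independence of the addresses of different keys, and a non-expansive function must move each cluster of keys as a unit. An input may have clusters of every size, nested within each other. As we will see, the resulting dependence is enough to defeat any constant number of functions that merely fold the line into long straight pieces.

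In this paper we answer the question affirmatively, in every fixed dimension. Our hash functions perturb a linear map at many scales, by amounts small enough that their total effect on distances is bounded. We prove that two of these functions, chosen without knowledge of the keys, suffice for a blocked cuckoo hash table with load factor $1-\epsilon$ whenever its block size $b$ is at least a constant multiple of $\epsilon^{-2}\log(2/\epsilon)$. The probability that the keys do not fit is $e^{-\Omega(\epsilon^2b)}$ (Theorem~\ref{thm:main}). Every distribution of non-expansive functions fails on some input with probability at least $e^{-O(b)}$, so for fixed $\epsilon\le 1/2$ a block size of order $\log(1/p)$ is both necessary and sufficient for a small failure probability $p$. We also show how to evaluate the functions in constant time from a description of sublinear size, and how to insert and delete keys in constant expected amortized time.

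Our final data structure makes no assumption of ideal hashing. However, its constants are large and grow rapidly with the dimension, and we have not tried to make them practical. We also do not know whether the block size can be reduced to $O(\log(1/\epsilon))$, as it can for fully random functions~\cite{DW}.

\section{Preliminaries}

We first define the storage model, and then state the results from probability theory and derandomization that we will use.

Throughout, $\log$ is the binary logarithm, $[m]=\{0,\dots,m-1\}$, and $\|\cdot\|$ is the maximum norm. Floors of vectors are taken coordinatewise. The dimension $d$ is fixed, and constants may depend on it.

\subsection{Non-expansive hashing}

Our \emph{keys} are points of $\Z^d$, and a \emph{table} is a $d$-dimensional cubical array of \emph{cells}. A function $h$ from keys to cells is \emph{non-expansive} if $\|h(x)-h(y)\|\le\|x-y\|$ for all $x$ and $y$. The setting of Linial and Sasson is the case $d=1$. For random $h$, we require this inequality for every outcome of the random choices. Other norms are discussed at the end of Section~\ref{sec:analysis}.

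\subsection{Cuckoo hashing with blocks}

We use a two-table form of the blocked cuckoo hashing of Dietzfelbinger and Weidling~\cite{DW}. Each table has $N$ cells, and each cell has room for $b$ keys. A key $x$ may be stored in cell $h_1(x)$ of the first table or cell $h_2(x)$ of the second. A set of $n$ keys \emph{fits} if these choices can be made so that no cell receives more than $b$ keys, and its \emph{load factor} is $n/(2bN)$.

If $h_1$ and $h_2$ are non-expansive, then all stored keys within a given distance of a query $x$ lie within that same distance of $h_1(x)$ or $h_2(x)$. The use of blocks is only a convenience. By making a separate array for each of the $b$ positions in a block, we obtain a scheme with $2b$ non-expansive functions and one key per address.

\subsection{Disjoint occurrence}

Consider events determined by finitely many independent random bits. At a given outcome, a set of bits \emph{certifies} an event if the event holds at every outcome that agrees with the given one on those bits. Events \emph{occur disjointly} if they have pairwise disjoint certificates. Reimer's inequality~\cite{Reimer}, conjectured by van den Berg and Kesten~\cite{BK85}, states that two events occur disjointly with probability at most the product of their probabilities. The same bound for any number of events follows by induction.

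\subsection{Limited independence}
\label{sec:limited}

The next two results are needed only for fast evaluation. Bazzi~\cite{Bazzi} proved that a DNF formula with $t$ terms has the same acceptance probability, to within $\pm\delta$, on uniformly random bits and on $\kappa$-wise independent unbiased bits, for some $\kappa=O(\log^2(t/\delta))$.

Thorup~\cite[Theorem~1]{Thorup} proved that, for constant $c$ and a growing alphabet $\Phi$ of bit strings, a random simple tabulation function $\Gamma\colon\Phi^c\to\Phi^{6c}$ has the following property with probability $1-o(1/|\Phi|)$. Every nonempty set of at most $\kappa=|\Phi|^{1/(5c)}$ inputs contains one whose image differs, in some single position, from the images of all the others. The function takes $O(|\Phi|)$ space and constant time to evaluate. If this property holds, and $A_1,\dots,A_{6c}$ are tables of independent uniformly random strings, then the strings $\bigoplus_j A_j[\Gamma(u)_j]$ are uniform and $\kappa$-wise independent~\cite{Siegel,Thorup}.

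\section{The hash functions and their graph}
\label{sec:functions}

Let $m=2^L\ge2$ and $M=m^d$. We will hash to the torus $T=(\Z/m\Z)^d$, with distances measured cyclically in each coordinate. Afterwards, applying $u\mapsto\min(u,m-1-u)$ to each coordinate takes $T$ onto a table with $N=(m/2)^d$ cells. This last map is non-expansive and exactly $2^d$-to-one.

Fix a constant $0<\eta\le1/3$ and let $I=\lfloor\eta L\rfloor$. Our constants may depend on $\eta$, whose value matters only in Section~\ref{sec:fast}. The construction has \emph{levels} $\ell=0,\dots,I$, each with a spacing and an amplitude
\[
s_\ell=2^{2d+5}\,m\,2^{-\ell},\qquad a_\ell=m\,2^{-\ell}\,4^{-\lfloor\log(\ell+1)\rfloor}.
\]
We extend the formula for $s_\ell$ to $\ell=I+1$, and set $a_{I+1}=1$. These numbers are powers of two, and for $\ell\le I$ they satisfy
\begin{equation}
\label{eq:scales}
a_\ell\ge m8^{-\ell}\ge1,\qquad \frac{s_\ell}{a_\ell}=O\bigl((\ell+1)^2\bigr),\qquad \sum_{\ell=0}^I\frac{a_\ell}{s_\ell}\le2^{-2d-4}.
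\end{equation}
For each level $\ell$ and each $z\in\Z^d$, choose an independent \emph{coefficient} $\xi_{\ell,z}$ uniformly from $\{0,a_{\ell+1},2a_{\ell+1},\dots,a_\ell-a_{\ell+1}\}^d$. Thus each coefficient consists of fair random bits, and different levels supply different binary digits. Let
\[
\psi(u)=\prod_{c=1}^d\min\bigl(1,\max(0,2-2|u_c|)\bigr),
\]
a bump that equals one for $\|u\|\le1/2$ and zero for $\|u\|\ge1$. Our hash function to the torus is
\[
g(x)=\lfloor\varphi(x)\rfloor\bmod m,\qquad\text{where}\qquad
\varphi(x)=\frac34x+\sum_{\ell=0}^I\sum_{z\in\Z^d}\psi(x/s_\ell-z)\,\xi_{\ell,z}.
\]
Independent perturbations at all scales, with summable slopes, were used in a similar way by H\"aggstr\"om and Mossel~\cite{HM} to construct random walks whose positions are hard to predict.

We say that a coefficient \emph{affects} $x$ if its bump is nonzero at $x$. At most $2^d$ coefficients of each level affect any point, and $\psi$ has Lipschitz constant at most $2d$. The double sum therefore has Lipschitz constant at most $2^{d+1}\cdot2d\sum_\ell a_\ell/s_\ell\le1/4$, and
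\[
\tfrac12\|x-y\|\le\|\varphi(x)-\varphi(y)\|\le\|x-y\|.
\]
The upper bound is an integer, so it survives taking floors. By the lower bound, keys at distance two or more have different values of $\lfloor\varphi\rfloor$. If these values are congruent modulo $m$ they are at least $m$ apart, and hence so are the keys.

For each key $x$ and level $\ell$, fix a point $z$ with $\|x/s_\ell-z\|\le1/2$, and call $\xi_{\ell,z}$ a \emph{principal} coefficient of $x$. It enters $\varphi(x)$ with weight exactly one. The principal coefficients of $x$ at levels $\ell,\dots,I$ add up to a uniformly random point of $[a_\ell]^d$. Finally, the bump of a coefficient of level $\ell$ or more is nonzero only in an open cube of side at most $2s_\ell$. These observations give the four properties on which our analysis rests.

\begin{lemma}
\label{lem:basic}
The function $g$ has the following properties.
\begin{enumerate}
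\item[(a)] It is non-expansive, for all values of the coefficients.
\item[(b)] If $\|x-y\|\ge2$ and $g(x)=g(y)$, then $\|x-y\|\ge m$.
\item[(c)] Given all coefficients other than the principal coefficients of $x$ at levels $\ell,\dots,I$, the value $g(x)$ is uniform on a set of $a_\ell^d$ cells. In particular, $g(x)$ is uniform on $T$.
\item[(d)] No coefficient of level $\ell$ or more affects two keys at distance $2s_\ell$ or more.
\end{enumerate}
\end{lemma}

Now let $g_1$ and $g_2$ be independent copies of $g$, and let $S$ be a finite set of keys that are all congruent modulo $2\Z^d$, so that (b) applies to each pair of them. Form a bipartite multigraph whose two \emph{sides} are copies of $T$, with an edge from $g_1(x)$ on side~1 to $g_2(x)$ on side~2 for each $x\in S$. We will store nearly all of $S$ on side~1, using side~2 for overflow. Later we will balance the tables by exchanging the roles of the sides for half of the keys.

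Given integers $\theta\ge q$, repeatedly choose a cell on side~1 with at most $\theta$ remaining edges, or a cell on side~2 with at most $q$ remaining edges. Store those keys in the cell, and remove the cell and its edges. This process either stores all of $S$ or leaves a nonempty subgraph whose degrees exceed $\theta$ on side~1 and $q$ on side~2.

We detect the second outcome by witness trees, a standard tool in load balancing (see, e.g.,~\cite{Cole}). A \emph{witness of order $R$} is a rooted tree whose nodes are labeled by cells and whose edges are labeled by keys of $S$, such that:
\begin{itemize}
\item the key of each edge joins the cells of its two endpoints;
\item edges that share a node have different keys;
\item each node of depth less than $R$ has $q$ children, and each node of depth $R$ lies on side~1 and has $\theta$ children, which are leaves.
\end{itemize}
Labels may otherwise repeat. A cell is \emph{$R$-crowded} if it labels the root of such a witness, and $X_R$ denotes the number of $R$-crowded cells. These cells all lie on one side, determined by the parity of $R$. If the removal process leaves a nonempty subgraph, we can grow witnesses of all orders within it. Therefore, to store $S$ it is enough that $X_R=0$ for some $R$.

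\section{Analysis}
\label{sec:analysis}

Let $S$ be as above, with $|S|\le\alpha M$ for some $\alpha\ge1$. Let $0<\delta<1$ and $\theta=\lceil|S|/M+\delta\alpha\rceil$. We fix the constants
\[
\gamma=6d+2,\qquad k=1+\max(2\gamma,\lceil2d/\eta\rceil),\qquad r=2k+2,\qquad q=k+r,
\]
and assume that $\delta\alpha\ge q$. As in the layered induction of Azar et al.~\cite{ABKU}, we will show that the fraction of $R$-crowded cells falls doubly exponentially in $R$. Here, however, each step of the induction draws its randomness from a finer level of the hash functions. A witness can arise in two ways: either many of its branches are far enough apart to use separate coefficients at that level, or many of them run into each other or themselves. After treating order zero, we bound these two possibilities in turn.

\subsection{Overfull cells}

A cell $v$ of side~1 is $0$-crowded when at least $\theta$ keys hash to it. By Lemma~\ref{lem:basic}(c), the expected number of such keys is $|S|/M$. Partition $\Z^d$ into a grid of cubes of side $s_0$, which we call \emph{tiles}. By (b), each tile sends at most $C_0=(s_0/m)^d=O(1)$ keys to $v$. Color the tiles with $3^d$ colors by their grid coordinates modulo three. By (d), the contributions of tiles of one color are independent.

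If $v$ is $0$-crowded, then the total contribution of some color exceeds its mean by at least $t=\delta\alpha/3^d$. That mean is at most $\alpha$, so Bernstein's inequality bounds the probability for each color by $\exp(-t^2/(3C_0\alpha))$. Summing over colors and cells gives the base of our induction.

\begin{lemma}
\label{lem:base}
$\E X_0\le3^dM\exp(-\Omega(\delta^2\alpha))$.
\end{lemma}

\subsection{Witnesses with separated branches}

Fix a level $i$ with $2d+6\le i\le I$, so that $2s_i\le m$. Let $\F_i$ denote the coefficients of both functions at levels less than $i$. Consider a witness of order $R+1$. It has $q$ \emph{branches}, each consisting of an edge at the root and everything below that edge.

Examine the edges of the witness in breadth-first order. \emph{Accept} an edge if its key is at distance at least $2s_i$ from all previously accepted keys. Otherwise \emph{reject} it, declare its branch \emph{spoiled}, and skip the remaining edges of that branch. All edges at the root are accepted, by Lemma~\ref{lem:basic}(b). We call the witness \emph{separated} if at least $k$ branches remain unspoiled.

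Suppose that a cell $v$ on side $j$ is the root of a separated witness. Choose $k$ unspoiled branches, and let their first edges have keys $y_1,\dots,y_k$ and lead to cells $u_1,\dots,u_k$. The following $3k$ events then occur:
\[
g_j(y_t)=v,\qquad g_{3-j}(y_t)=u_t,\qquad u_t\text{ is $R$-crowded}\qquad(1\le t\le k).
\]
Condition on $\F_i$. The first event is certified by the remaining coefficients of $g_j$ that affect $y_t$, and the second by those of $g_{3-j}$ that affect $y_t$. The third is certified by the remaining coefficients of both functions that affect keys below $y_t$ in its branch, because those keys form a witness of order $R$. All of these keys were accepted, so by (d) the certificates are disjoint.

By (c), each event of the first two kinds has conditional probability at most $a_i^{-d}$. For fixed $v$, $y_t$, and $u_t$, Reimer's inequality therefore bounds the conditional probability of disjoint occurrence by
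\[
\prod_{t=1}^k a_i^{-2d}\Pr[u_t\text{ is $R$-crowded}\mid\F_i].
\]
The sum over all $v$, $y_t$, and $u_t$ is $M\bigl(|S|\,a_i^{-2d}\,\E[X_R\mid\F_i]\bigr)^k$. Substituting $a_i\ge m8^{-i}$, we obtain the following bound.

\begin{lemma}
\label{lem:separated}
For $2d+6\le i\le I$, the conditional expectation, given $\F_i$, of the number of cells that are roots of separated witnesses of order $R+1$ is at most
\[
M\left(\alpha\,2^{6di}\,\frac{\E[X_R\mid\F_i]}{M}\right)^k.
\]
\end{lemma}

\subsection{Witnesses with tangled branches}

A witness that is not separated has at least $r$ spoiled branches. In each of them, let $p$ be the upper endpoint of the rejected edge; this node is not the root. Choose an earlier accepted edge whose key is at distance less than $2s_i$ from the rejected key, and let $p'$ be its endpoint on the same side as $p$. By Lemma~\ref{lem:basic}(a), the cells of $p$ and $p'$ are within distance $2s_i$. By (b), $p'\ne p$. The breadth-first order ensures that the depth of $p'$ exceeds that of $p$ by at most one. Since the two depths have the same parity, $p'$ is in fact no deeper than $p$.

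Keep only the paths from the root to these nodes, for $r$ spoiled branches. All of their edges were accepted. The resulting unlabeled \emph{pattern} is a rooted tree with $K$ edges, where $r\le K\le2r(R+1)$, with nodes alternating between the two sides. It has $r$ marked pairs $(p_t,p_t')$ of distinct nodes on the same side, where the nodes $p_t$ lie in different branches and $p_t'$ is no deeper than $p_t$. There are $K^{O(K)}$ patterns with $K$ edges. A \emph{tangle} is a pattern together with keys $x_e\in S$ on its edges and cells on its nodes, such that:
\begin{enumerate}
\item[(i)] the keys are at distance at least $2s_i$ from each other, and at distance at least $m$ when their edges share a node;
\item[(ii)] each key hashes to the cells of the two endpoints of its edge;
\item[(iii)] the cells of each marked pair are within distance $2s_i$.
\end{enumerate}
The root of any witness that is not separated is thus the root of a tangle. We fix a pattern, and bound the expected number of its tangles by recording how they look at each scale.

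For $0\le\ell\le i$, link two edges of the pattern when their keys are at distance less than $2s_\ell$, and call the connected components of this relation the \emph{clusters} of level $\ell$. These partitions become finer as $\ell$ increases, and at level $i$ they consist of single edges. Form a graph $H_\ell$ from the pattern by identifying each marked pair of nodes and merging each cluster into one edge. In a merge, the endpoints on side~1 are identified with each other, as are those on side~2. Then $H_\ell$ is a connected bipartite multigraph. If it has $E_\ell$ edges and $V_\ell$ vertices, its circuit rank is $\rho_\ell=E_\ell-V_\ell+1\ge0$.

Fix an ordering of the edges of the pattern, and call the first edge of a cluster its \emph{leader}. A leader remains a leader at all finer levels. Let $\beta(e)$ be the first level at which $e$ is a leader. If $\beta(e)>0$, let $e$ point to the leader of its cluster at level $\beta(e)-1$. These levels and pointers determine the whole hierarchy of clusters, so there are at most $(K(i+1))^K$ hierarchies. The vertices of the graphs $H_\ell$ likewise give nested partitions of the nodes of the pattern. Define $\beta(p)$ for nodes in the same way, with $\beta(p)=i+1$ if $p$ is not a leader at level~$i$. Counting the non-leaders at each level gives
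\begin{equation}
\label{eq:euler}
\sum_p\beta(p)-\sum_e\beta(e)=\sum_{\ell=0}^i\bigl((K+1-V_\ell)-(K-E_\ell)\bigr)=\sum_{\ell=0}^i\rho_\ell.
\end{equation}

For a fixed hierarchy, the expected number of tangles is at most the product of three factors.
\begin{itemize}
\item \emph{The number of choices of keys.} Choose them in order of $\beta$. An edge with $\beta(e)=0$ has at most $|S|\le\alpha s_0^d$ choices. The key of any other edge is within distance $2Ks_{\beta(e)-1}=4Ks_{\beta(e)}$ of the key to which it points. So the number of choices is at most $\prod_e\alpha(9Ks_{\beta(e)})^d$.

\item \emph{The number of choices of cells.} Two nodes that are identified in $H_\ell$ are connected by a chain of at most $K$ steps, each joining either a marked pair or the same-side endpoints of two linked edges. By (iii) and Lemma~\ref{lem:basic}(a), their cells in any tangle are within distance $2Ks_\ell$. Choosing cells in order of $\beta$ leaves at most $\prod_p(9Ks_{\beta(p)})^d$ possibilities.

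\item \emph{The probability that the chosen keys hash to the chosen cells.} Consider one hash function, and order the edges by $\beta$. Reserve for $e$ the principal coefficients of $x_e$ at levels $\beta(e),\dots,I$. If $f$ precedes $e$, then both are leaders at level $\beta(e)$, so $\|x_e-x_f\|\ge2s_{\beta(e)}$. By (d), the coefficients reserved for $e$ do not affect $x_f$, and in particular none of them is reserved for $f$. Reveal the unreserved coefficients first, and then the reserved ones, edge by edge. The hash value of $x_e$ is determined at the step for $e$, and by (c) it takes its prescribed value with conditional probability at most $a_{\beta(e)}^{-d}$. For the two functions together, the probability is at most $\prod_ea_{\beta(e)}^{-2d}$.
\end{itemize}
By~\eqref{eq:scales}, replacing each $a_{\beta(e)}$ by $s_{\beta(e)}$ costs a factor of $i^{O(K)}$ in total. There is one more node than there are edges, and $s_0^d=O(M)$, so by~\eqref{eq:euler} the product is at most
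\begin{equation}
\label{eq:tangles}
(\alpha Ki)^{O(K)}\left(\frac{\prod_ps_{\beta(p)}}{\prod_es_{\beta(e)}}\right)^{d}
=M\,(\alpha Ki)^{O(K)}\,2^{-d(\rho_0+\dots+\rho_i)}.
\end{equation}

It remains to show that most of the circuit ranks are large. We use reduced walks, as in Stallings's treatment of graph immersions~\cite{Stallings}. Suppose that $\ell\ge\log K+2d+6$, so that $2Ks_\ell\le m$. Keys in one cluster are then at distance less than $m$, so by (i), edges that share a node of the pattern remain distinct in $H_\ell$. Every path in the pattern therefore maps to a \emph{reduced} walk in $H_\ell$, one whose consecutive edges are distinct. Moreover, different paths from the root map to different walks: either they have different lengths, or they leave some node by different edges.

Let $W_t$ and $W_t'$ be the images of the paths from the root to $p_t$ and $p_t'$. They are different reduced walks with the same endpoints. Delete their longest common final segment. This does not delete all of $W_t$, because $W_t'$ is no longer than $W_t$ and is not equal to it. What remains of $W_t$, followed by the reverse of what remains of $W_t'$, is a reduced walk from the root to itself that begins with the first edge of $W_t$.

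These first edges are distinct for the $r$ values of $t$. Hence the union of the $r$ closed walks is a connected subgraph in which the root has degree at least $r$ and all other vertices have degree at least two. Its circuit rank is at least $r/2$, and so $\rho_\ell\ge r/2$. It follows that $\rho_0+\dots+\rho_i\ge(i-\log K-2d-6)\,r/2$. Substituting this into~\eqref{eq:tangles} and summing over hierarchies and patterns completes the proof of our second bound.

\begin{lemma}
\label{lem:tangled}
Let $2d+6\le i\le I$ and $K=2r(R+1)$. The expected number of cells that are roots of non-separated witnesses of order $R+1$ is at most $M(\alpha Ki)^{O(K)}2^{-ri/2}$.
\end{lemma}

\subsection{Total failure probability}

Suppose now that $\alpha\ge C\delta^{-2}\log(2/\delta)$, for a large constant $C$. By Lemma~\ref{lem:base}, there is a constant $c>0$ such that $i_0=\lfloor c\delta^2\alpha\rfloor$ satisfies
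\begin{equation}
\label{eq:start}
\E X_0\le3^dM2^{-ki_0}.
\end{equation}
By increasing $C$, we can make $i_0$ exceed any given constant multiple of $\log(2\alpha)$. We examine witnesses of order $R+1$ at level $i_R=2^Ri_0$. For large enough $C$, all $R\ge0$ satisfy $i_R\ge2d+6$ and $\alpha\le2^{i_R}$. The factor $(\alpha Ki_R)^{O(K)}$ of Lemma~\ref{lem:tangled} is also at most $2^{i_R}$, because its logarithm is $O\bigl((R+1)^2(\log\alpha+\log i_0)\bigr)$.

For each $R$ with $i_R\le I$, let $G_R$ be the event that
\[
\E[X_R\mid\F_{i_R}]\le M2^{-\gamma i_R}.
\]
This event is determined by $\F_{i_R}$. When it holds, the bound of Lemma~\ref{lem:separated} is at most $M2^{-ki_R}$, since $\gamma=6d+2$. The bound of Lemma~\ref{lem:tangled} is at most the same quantity, since $r=2k+2$. Therefore
\begin{equation}
\label{eq:step}
\E[X_{R+1}\mathbf{1}_{G_R}]\le2M2^{-ki_R}.
\end{equation}

By~\eqref{eq:start} and Markov's inequality, $G_0$ fails with probability at most $3^d2^{-i_0}$. If $i_{R+1}\le I$, apply Markov's inequality to $\mathbf{1}_{G_R}\E[X_{R+1}\mid\F_{i_{R+1}}]$, whose mean is bounded by~\eqref{eq:step}. This gives
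\[
\Pr[G_R\setminus G_{R+1}]\le2\cdot2^{-(k-2\gamma)i_R}\le2\cdot2^{-i_R}.
\]
For the last $R$ with $i_R\le I$, we have $2i_R>\eta L$, and so $M\le2^{(k-1)i_R}$. Then~\eqref{eq:step} shows that $G_R$ and $X_{R+1}>0$ both hold with probability at most $2\cdot2^{-i_R}$. All of these probabilities add up to $O(2^{-i_0})$. If instead $i_0>I$, then $M\le2^{(k-1)i_0}$, and~\eqref{eq:start} already gives $\Pr[X_0>0]=O(2^{-i_0})$. In either case we have proved:

\begin{lemma}
\label{lem:class}
If $\alpha\ge C\delta^{-2}\log(2/\delta)$, there is an order $R^*\le\log L+1$ with $\Pr[X_{R^*}>0]\le\exp(-\Omega(\delta^2\alpha))$. When $X_{R^*}=0$, the set $S$ can be stored with at most $\theta$ keys per cell on side~1 and at most $q$ keys per cell on side~2.
\end{lemma}

Finally, take an arbitrary set of at most $(1-\epsilon)2bN$ keys, and put $\alpha=b/2^d$ and $\delta=\epsilon/2^{d+1}$. Since $bN=\alpha M$, we can split the keys into two halves of size at most $(1-\epsilon)\alpha M+1$. Split each half into its $2^d$ classes modulo $2\Z^d$. Apply Lemma~\ref{lem:class} to every class, with the sides exchanged for the second half, and take a union bound over the classes. If all of them succeed, each cell of either torus receives at most
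\[
(1-\epsilon)\alpha+1+2^d(\delta\alpha+1)+2^dq
\]
keys. This is at most $\alpha$ once $\epsilon\alpha$ exceeds a constant. Mapping each torus onto its table multiplies the bound by $2^d$, and gives our main result.

\begin{theorem}
\label{thm:main}
For each dimension $d$ there are constants $C,c>0$ with the following property. Let $0<\epsilon<1$, let $b\ge C\epsilon^{-2}\log(2/\epsilon)$, and let $N=(m/2)^d$ for a power of two $m\ge2$. Let $h_1,h_2\colon\Z^d\to[m/2]^d$ be two independent copies of the non-expansive function of Section~\ref{sec:functions}. Then each fixed set of at most $(1-\epsilon)2bN$ keys fits, with block size $b$, with probability at least $1-\exp(-c\epsilon^2b)$.
\end{theorem}

The restriction to powers of two wastes little space. For fixed $\epsilon$ and large $n$, letting $b$ vary within a factor of about $2^d$ gives tables for $n$ keys whose total capacity is $(1+O(\epsilon))n$.

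At the cost of a constant factor in space, the functions can also be made non-expansive in all $\ell_p$ norms at once. Let $D=2d$, number the coordinates from $0$ to $d-1$, and replace $h$ by the function $h'$ with $h'(x)_c=h(\lfloor(x+c\mathbf{1})/D\rfloor)_c$. A unit step along an axis changes at most one coordinate of $h'$, by at most one, so $h'$ is non-expansive in $\ell_1$. Every coordinate of $\Delta=h'(x)-h'(y)$ has absolute value at most $\lceil\|x-y\|/D\rceil$, which covers $p=\infty$. For $1\le p<\infty$ and $\|x-y\|\le D$, it follows that $\|\Delta\|_p^p=\|\Delta\|_1\le\|x-y\|_1\le\|x-y\|_p^p$. For $\|x-y\|>D$, we have $\|\Delta\|_p\le2d\|x-y\|/D\le\|x-y\|_p$. To store a set, apply Theorem~\ref{thm:main} to the points $\lfloor x/D\rfloor$, and put each $x$ in the table chosen for its point. As $h'(x)$ is within distance one of $h(\lfloor x/D\rfloor)$, block size $(3D)^db$ suffices.

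\section{Limitations of non-expansive functions}

With fully random functions and constant block size, the failure probability of cuckoo hashing tends to zero as the tables grow. The bound of Theorem~\ref{thm:main} does not. This difference is unavoidable, because at a coarse scale a non-expansive function has only boundedly many ways to place a large cube of keys.

\begin{theorem}
For every $m\ge9$, every $b\ge1$, and every distribution on pairs of non-expansive functions from $\Z^d$ to $[m]^d$, some set of keys with load factor at most $1/2$ fails to fit with probability at least $\exp(-O(b))$.
\end{theorem}

\begin{proof}
Let $w=\lfloor m/9\rfloor$ and $t=3^{d+1}b$, and cover each table by a grid of boxes of side $w$. Define the \emph{type} of a cube of keys of side $w$ to be the pair of boxes containing the two images of its first corner. There are at most $\tau=18^{2d}$ types. The cubes of one type are mapped into at most $(3w)^d$ cells of each table, with total capacity $2b(3w)^d<tw^d$. So $t$ disjoint cubes of the same type do not fit.

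Fix $t\tau$ disjoint cubes. For every pair of functions, some $t$ of them have the same type. Hence one of the $\binom{t\tau}{t}\le(e\tau)^t$ choices of $t$ cubes fails with probability at least $(e\tau)^{-t}$. It contains $tw^d\le bm^d$ keys.
\end{proof}

One might also ask whether our perturbations are needed. In one dimension, the simplest non-expansive hash functions fold the line back and forth across the table, which is the approach of Linial and Sasson. Call $h\colon\Z\to[N]$ a \emph{folding map with spacing $s$} if $|h(x+1)-h(x)|=1$ for all $x$, and the points where $h$ changes direction are at least $s$ apart. The pieces of such maps differ by translations, which commute. The standard doubling argument for groups of polynomial growth then produces small overloaded sets, however many tables are used.

\begin{theorem}
Fix positive integers $t,b$ and constants $c,\lambda>0$. For all large $N$ and every distribution on $t$-tuples of folding maps to $[N]$ with spacing $cN$, some set of at most $\lambda N$ keys can be stored in the $t$ tables, with block size $b$, with probability only $\exp(-\Omega(N))$.
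\end{theorem}

\begin{proof}
Let $J=2tb+1$, choose a constant integer $D$ with $2^D>(D+1)^{Jt}$, and let $w=\lfloor cN/(5t+5)\rfloor$. Take $Q$ disjoint intervals of $\lfloor cN\rfloor$ keys each, for a large constant $Q$, and fix the maps $h_1,\dots,h_t$. Each map changes direction at most once in each interval. So the $e$th interval contains a window $x_e+\{-2w,\dots,2w\}$ on which all $t$ maps are affine, with slopes $\pm1$.

Classify the windows by these slopes and by the numbers $\lfloor Dh_j(x_e)/w\rfloor$. The number of classes is bounded independently of $N$ and $Q$, so for large $Q$ some class contains $J$ windows. Number them from $1$ to $J$. On these windows,
\[
h_j(x_e+u)=h_j(x_1)+\sigma_j(u+o_{ej}),
\]
for signs $\sigma_j$ and integers $o_{ej}$ with $|o_{ej}|\le w/D$. Let $P_s$ be the set of sums of at most $s$ of the numbers $o_{ej}$, with repetition allowed. Since $|P_0|=1$ and $|P_D|\le(D+1)^{Jt}<2^D$, some $s<D$ has $|P_{s+1}|\le2|P_s|$.

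For each $u$ with $|u|\le w$, consider the $J|P_s|$ keys $x_e+u+p$, where $1\le e\le J$ and $p\in P_s$. They reach at most $|P_{s+1}|$ cells of each table, with total capacity at most $2tb|P_s|$, so they cannot all be stored. These sets are translates of one set of bounded size, so $\Omega(N)$ of them are pairwise disjoint.

Now select each key of the $Q$ intervals independently with probability $\min(1,\lambda/(2Qc))$. This distribution does not depend on the maps. For every choice of maps, with probability $1-\exp(-\Omega(N))$, the selected set has at most $\lambda N$ keys and contains one of the overloaded sets. Averaging gives a fixed set as claimed.
\end{proof}

\section{Constant-time evaluation}
\label{sec:fast}

As defined, our hash functions have infinitely many coefficients and take logarithmic time to evaluate. We now remove both drawbacks. Let $\epsilon$ and $b$ be constants. We use a word RAM with multiplication, whose words can hold an address or a coordinate of a key.

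Assign each coefficient $\xi_{\ell,z}$ to the tile containing $s_\ell z$, and call the random bits of the coefficients of a tile its \emph{string}. A key is affected only by the strings of the $3^d$ tiles around it, so it is enough to compute the contribution of one string to $\varphi(x)$. Divide the tiles into a grid of \emph{patches} of side $s_I/2$. One string affects $O(2^{dI})=O(M^\eta)$ patches. On each patch every bump is multilinear, and at most $2^d$ bumps of each level are not identically zero. We use the following representation.
\begin{itemize}
\item Store a string as one \emph{record} per patch that it affects. The record lists, in a fixed order, the bits of the string that affect that patch. Its first part, for the levels below $I$, has at most $2^dd\log(a_0/a_I)\le3\cdot2^d\eta\log M$ bits. Its second part, for level $I$, has $O(L)$ bits. A record thus takes $O(1)$ words, and a string takes $O(M^\eta)$ words.

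\item Precompute a table indexed by the position of a patch relative to the tile and by the first part of a record. Each entry gives the total contribution of those coefficients at the $2^d$ corners of the patch. There are $O(M^{(1+3\cdot2^d)\eta})$ entries, each computable in polylogarithmic time. To evaluate the contribution of a record at $x$, interpolate between the corner values and add the level-$I$ terms directly. These numbers are dyadic rationals with $O(L)$ bits, so the calculation is exact and takes constant time.

\item To obtain the string of a tile, apply a universal hash function to its coordinates, giving $u\in\Phi^c$, where $|\Phi|$ is the least power of two that is at least $M^{3/c}$. Then use the string $\bigoplus_jA_j[\Gamma(u)_j]$ of Section~\ref{sec:limited}. The tables $A_j$ take $O(M^{3/c+\eta})$ words. Each record of the resulting string is the exclusive or of $6c$ stored records, so it can be found in constant time without forming the rest of the string.
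\end{itemize}
The two hash functions use independent copies of this structure. They remain non-expansive, because Lemma~\ref{lem:basic}(a) holds for all values of the coefficients.

Only $O(M)$ tiles affect the given keys. With probability $1-M^{-\Omega(1)}$, the universal hash functions are injective on these tiles and both copies of $\Gamma$ have Thorup's property. In that case, the bits affecting the keys are unbiased and $M^{\Omega(1)}$-wise independent. There are $O(ML)$ of these bits, and $O(L)$ of them affect any one key.

The proof of Theorem~\ref{thm:main} shows that the keys fit unless one of $2^{d+1}$ classes has a witness of order $R^*$. Such a witness contains $O(\theta q^{R^*})=L^{O(1)}$ keys, and is therefore certified by $L^{O(1)}$ bits. The event that one exists is thus expressed by a DNF formula with $2^{L^{O(1)}}$ terms. By Bazzi's theorem, for large $M$, limited independence changes its probability by at most $1/M$. Choosing $\eta$ small and $c$ large, we arrive at the following result.

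\begin{theorem}
\label{thm:fast}
For every fixed $\zeta>0$, Theorem~\ref{thm:main} holds for constant $\epsilon$ and $b$ with non-expansive functions that take $O(N^\zeta)$ time to construct, $O(N^\zeta)$ words to store, and constant worst-case time to evaluate. Its constants then also depend on $\zeta$, and its failure probability increases by an additive term of $N^{-\Omega(1)}$.
\end{theorem}

\section{Insertions and deletions}

Suppose that a set of at most $n$ keys changes by a sequence of updates that does not depend on our random choices. Divide the sequence into phases of $\lceil\epsilon n\rceil$ updates. At the start of a phase, draw new hash functions and insert the current keys into empty tables. Within a phase, delete a key by marking it, and reinsert a marked key by removing the mark. Let $S$ be the set of all keys that are present at some time in the phase. By Theorem~\ref{thm:fast}, we can choose $N$ and a constant $b'$, with $2b'N=(1+O(\epsilon))n$, so that $S$ fits with block size $b'$ with probability at least $1/2$. We use the slightly larger block size $b=\lceil(1+\epsilon)b'\rceil$.

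To find a placement, we use distance labels as in the push--relabel method~\cite{GT} and Khosla's local search allocation~\cite{Khosla}. Every cell has a label, initially zero. A new key goes to whichever of its cells has the smaller label. While some cell holds $b+1$ keys, we move one of them to its other cell if that cell has a strictly smaller label. If no such key exists, we increase the label of the overfull cell by one. Each step takes $O(b)$ time and preserves two invariants. A cell with a positive label holds at least $b$ keys, and the label of the cell holding a key exceeds that of its other cell by at most one.

Assume that $S$ fits with block size $b'$, and at any moment let $n_t$ be the number of cells with label at least $t$. At most $b'n_t$ keys can have both of their cells among these. The invariants therefore give $bn_{t+1}\le b'n_t$, and hence $\sum_{t\ge1}n_t\le2N/\epsilon$. This sum is the number of label increases so far.

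Each move leads to a cell with a smaller label. So the number of moves in one insertion is at most the number of increases during that insertion, plus the label at which it began. That starting label is at most the smaller of the two current labels of the inserted key, and these add up, over all keys, to at most $\sum_{t\ge1}b'n_t$. The whole phase thus takes at most $2(b'+2)N/\epsilon=O(n)$ steps. If this bound is ever exceeded, we draw new functions and rebuild. Each attempt lasts to the end of the phase with probability at least $1/2$, so the expected time for the phase is $O(n)$. Charging this time to its $\lceil\epsilon n\rceil$ updates gives our final theorem.

\begin{theorem}
For fixed $d$ and $\epsilon>0$ and large $n$, a set of at most $n$ keys in $\Z^d$, with word-sized coordinates, can be maintained in two tables of total capacity $(1+O(\epsilon))n$, addressed by non-expansive hash functions. A lookup examines two blocks of constant size and takes constant worst-case time. After $O(n)$ initialization time, insertions and deletions take constant expected amortized time. The total space, including the space for rebuilding, is $O(n)$ words.
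\end{theorem}

\begin{thebibliography}{99}

\bibitem{ABR}
S.~Alstrup, G.~S. Brodal, and T.~Rauhe.
Optimal static range reporting in one dimension.
In \emph{Proc. 33rd ACM Symposium on Theory of Computing}, 2001.

\bibitem{ABKU}
Y.~Azar, A.~Z. Broder, A.~R. Karlin, and E.~Upfal.
Balanced allocations.
\emph{SIAM J. Comput.}, 29(1):180--200, 1999.

\bibitem{Bazzi}
L.~M.~J. Bazzi.
Polylogarithmic independence can fool DNF formulas.
\emph{SIAM J. Comput.}, 38(6):2220--2272, 2009.

\bibitem{BK85}
J.~van den Berg and H.~Kesten.
Inequalities with applications to percolation and reliability.
\emph{J. Appl. Probab.}, 22(3):556--569, 1985.

\bibitem{BK90}
A.~Z. Broder and A.~R. Karlin.
Multilevel adaptive hashing.
In \emph{Proc. 1st ACM--SIAM Symposium on Discrete Algorithms}, 1990.

\bibitem{Cole}
R.~Cole, B.~M. Maggs, F.~Meyer auf der Heide, M.~Mitzenmacher, A.~W. Richa, K.~Schr\"oder, R.~K. Sitaraman, and B.~V\"ocking.
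Randomized protocols for low-congestion circuit routing in multistage interconnection networks.
In \emph{Proc. 30th ACM Symposium on Theory of Computing}, 1998.

\bibitem{DW}
M.~Dietzfelbinger and C.~Weidling.
Balanced allocation and dictionaries with tightly packed constant size bins.
\emph{Theoret. Comput. Sci.}, 380(1--2):47--68, 2007.

\bibitem{FKS}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{J. ACM}, 31(3):538--544, 1984.

\bibitem{GT}
A.~V. Goldberg and R.~E. Tarjan.
A new approach to the maximum-flow problem.
\emph{J. ACM}, 35(4):921--940, 1988.

\bibitem{HM}
O.~H\"aggstr\"om and E.~Mossel.
Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions.
\emph{Ann. Probab.}, 26(3):1212--1231, 1998.

\bibitem{IMRV}
P.~Indyk, R.~Motwani, P.~Raghavan, and S.~Vempala.
Locality-preserving hashing in multidimensional spaces.
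In \emph{Proc. 29th ACM Symposium on Theory of Computing}, 1997.

\bibitem{Khosla}
M.~Khosla.
Balls into bins made faster.
In \emph{Proc. 21st European Symposium on Algorithms}, 2013.

\bibitem{LS}
N.~Linial and O.~Sasson.
Non-expansive hashing.
\emph{Combinatorica}, 18(1):121--132, 1998.
Preliminary version in \emph{Proc. 28th ACM Symposium on Theory of Computing}, pages 509--518, 1996.

\bibitem{PR}
R.~Pagh and F.~F. Rodler.
Cuckoo hashing.
\emph{J. Algorithms}, 51(2):122--144, 2004.

\bibitem{Reimer}
D.~Reimer.
Proof of the van den Berg--Kesten conjecture.
\emph{Combin. Probab. Comput.}, 9(1):27--32, 2000.

\bibitem{Siegel}
A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM J. Comput.}, 33(3):505--543, 2004.

\bibitem{Stallings}
J.~R. Stallings.
Topology of finite graphs.
\emph{Invent. Math.}, 71(3):551--565, 1983.

\bibitem{Thorup}
M.~Thorup.
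Simple tabulation, fast expanders, double tabulation, and high independence.
In \emph{Proc. 54th IEEE Symposium on Foundations of Computer Science}, pages 90--99, 2013. arXiv:1311.3121.

\end{thebibliography}

\end{document}
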